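\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Leung--Yau--Zaslow Correspondence\\
from Two Curvature Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leung, Yau and Zaslow that, for a
semi-flat mirror pair, a special Lagrangian section with a unitary local
system is transformed into a deformed Hermitian-Yang-Mills connection. The
proof consists of writing the curvature of the transform in two ways. It
gives the converse as well, in every rank, and it applies to branched
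multi-sections.

We also recover the comparison of Chern-Simons functionals, tangent spaces
and holomorphic $m$-forms. The original statement about harmonic forms of
degree two and higher needs a correction, which we supply.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a new proof of the main theorem of Leung, Yau and Zaslow
\cite{lyz}. Let $M$ and $W$ be dual semi-flat torus fibrations, as in
\cite{syz}. The real Fourier-Mukai transform \cite{ap} turns a section of
$M$ carrying a unitary connection into a unitary connection on $W$. The
theorem says that if the section is special Lagrangian and its connection is
flat, then the transform is integrable and solves the deformed
Hermitian-Yang-Mills equation with the same phase.

The proofs we know are elementary, and they share a plan: turn each side
into conditions on a matrix, and then match the conditions. In \cite{lyz}
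and \cite{cxy} one finds a local potential for the section, differentiates
through the Legendre transform, and compares two determinants. Yamamoto
\cite{yamamoto} reduces both sides to one determinant equation. Cavenaghi,
Grama, Katzarkov and Martins \cite{cgkm} work with the Jacobian matrix $H$
of the section. They show that the first equation on each side is the
symmetry of $H$, and express the second on each side through
$\det(g\pm iH)$.

We omit this intermediate stage. If $F$ is the curvature on the section and
$\wt F$ the curvature of the transform, then
\[
\wt F=(\omega+F)+dy^j\wedge d\tz_j,
\qquad
\wt\omega+\wt F=F+dz^j\wedge d\ty_j .
\]
Both formulas are regroupings of the definition of $\wt F$. The theorem is
the $(0,2)$ part of the first together with the top power of the second. No
potential for the section, Jacobian matrix or determinant is introduced.
Since we never differentiate with respect to base coordinates, branch points
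of a multi-section need no separate treatment.

The closest precedent for the regrouping is the proof of
\cite[Theorem 5.1]{lty}. There Lau, Tseng and Yau combine a Hermitian form
with the Poincar\'e curvature, after a change of polarization, and integrate
the exponential over the fibers to obtain the mirror volume form. Grange and
Minasian \cite{gm} had earlier explained the exchange of the brane equations
by T-duality of pure spinors; see also \cite{leung} and \cite[\S6.2]{cg}.
Our observation is that on the cycle itself the comparison can be made
between two-forms, so that spinors, fiber integrals and the change of
polarization can all be dropped.

The main theorem is proved in Section 3.1. The later sections derive the
companion results of \cite[\S\S3--4]{lyz} by the same method. One of these,
on harmonic forms of degree at least two, is false as stated there. We give
a counterexample and prove a corrected statement in all degrees.

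\section{The Equations for A- and B-cycles}

Let $M$ be a K\"ahler $m$-fold with K\"ahler form $\omega$ and holomorphic
volume form $\Omega$. Let $C\subset M$ be a submanifold of real dimension
$m$, carrying a Hermitian bundle $E$ and a unitary connection $D$ with
curvature $F$. We call $(C,D)$ an \emph{A-cycle of phase $\theta$} if
\[
\omega|_C=0,\qquad F=0,\qquad \im\bigl(e^{-i\theta}\Omega|_C\bigr)=0 .
\]
Scalar forms are regarded as multiples of the identity of $E$. Then
$\omega|_C$ is Hermitian and $F$ is skew-Hermitian, so the first two
equations are together equivalent to
\[
\omega|_C+F=0 .
\]

Let $(W,\wt\omega)$ be a K\"ahler manifold, and let $\wt C\subset W$ carry a
unitary connection $\wt D$ with curvature $\wt F$. We call $(\wt C,\wt D)$ a
\emph{B-cycle of phase $\theta$} if $\wt C$ is a complex submanifold, of
dimension $k$ say, and on $\wt C$
\[
\wt F^{0,2}=0,\qquad
\im\bigl(e^{-i\theta}(\wt\omega+\wt F)^k\bigr)=0 .
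\]
The last condition is the deformed Hermitian-Yang-Mills equation of
\cite{mmms}.\footnote{In higher rank $\im X$ means $(X-X^*)/2i$. All the
B-cycles below have scalar curvature form, so no choice of non-Abelian
ordering is involved.}

\section{The Fourier-Mukai Transform of Cycles}

We work in the setting of \cite{lyz}. Let $B\subset\mathbb R^m$ be a domain
with coordinates $x^j$, and let $\phi$ be a smooth function on $B$ whose
Hessian $(\phi_{jk})$ is positive definite, with inverse $(\phi^{jk})$. The
functions $\tx_j=\partial\phi/\partial x^j$ form a second system of local
coordinates on $B$. Summing over repeated indices, we have
$d\tx_j=\phi_{jk}dx^k$ and $dx^j=\phi^{jk}d\tx_k$.

Let $T=\mathbb R^m/\mathbb Z^m$ and $\wt T=\mathbb R^m/2\pi\mathbb Z^m$ be
dual tori, with coordinates $y^j$ and $\ty_j$. The mirror pair, with its
complex coordinates and metrics, is
\begin{align*}
M&=B\times T, & z^j&=x^j+iy^j, & g&=\phi_{jk}(dx^jdx^k+dy^jdy^k),\\
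W&=B\times\wt T, & \tz_j&=\tx_j+i\ty_j, &
\wt g&=\phi^{jk}(d\tx_jd\tx_k+d\ty_jd\ty_k).
\end{align*}
The K\"ahler forms are $\phi_{jk}dx^k\wedge dy^j$ and
$\phi^{jk}d\tx_k\wedge d\ty_j$, that is,
\begin{equation}\label{kahler}
\omega=d\tx_j\wedge dy^j,\qquad \wt\omega=dx^j\wedge d\ty_j .
\end{equation}
We also put
\[
\Omega=dz^1\wedge\dots\wedge dz^m,\qquad
\wt\Omega=d\tz_1\wedge\dots\wedge d\tz_m,\qquad
\nu=d\ty_1\wedge\dots\wedge d\ty_m .
\]
The Calabi-Yau condition is that $\det(\phi_{jk})$ be constant. It will not
be needed before Section 4.2.

\subsection{The transform of a section}

Let $C=\{y=y(x)\}$ be any smooth section, and let $(E,D)$ be a Hermitian
bundle of any rank on $C$ with any unitary connection. We identify $C$ with
$B$, and pull back bundles and forms from $C$ to $W$ without changing
notation. The transform of $(C,D)$ is the connection
\begin{equation}\label{transform}
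\wt D=D+iy^jd\ty_j,\qquad\text{with curvature}\qquad
\wt F=F+i\,dy^j\wedge d\ty_j .
\end{equation}
Here $y$ is lifted locally to $\mathbb R^m$. Changing the lift by
$n\in\mathbb Z^m$ changes $\wt D$ by the gauge transformation
$\exp(in^j\ty_j)$. With these transition functions $\wt D$ is a unitary
connection on a bundle $\wt E$ over $W$.

We now compare the equations for $(C,D)$ and $(W,\wt D)$. In the formula for
$\wt F$, substitute either $i\,d\ty_j=d\tz_j-d\tx_j$ or
$i\,dy^j=dz^j-dx^j$. By \eqref{kahler} the results are
\begin{align}
\wt F&=(\omega|_C+F)+dy^j\wedge d\tz_j, \label{first}\\
\wt\omega+\wt F&=F+dz^j\wedge d\ty_j. \label{second}
\end{align}

The last term of \eqref{first} has no $(0,2)$ part, so
$\wt F^{0,2}=(\omega|_C+F)^{0,2}$. On two-forms pulled back from $B$, taking
the $(0,2)$ part just replaces each $d\tx_j$ by $\frac12d\overline{\tz}_j$,
and is therefore injective. Hence $\wt F^{0,2}=0$ if and only if
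$\omega|_C+F=0$.

When this holds we have $F=0$. The right side of \eqref{second} is then a
sum of $m$ commuting terms of square zero, so
\begin{equation}\label{power}
(\wt\omega+\wt F)^m=c_m\,\Omega|_C\wedge\nu,
\qquad c_m=(-1)^{m(m-1)/2}\,m! .
\end{equation}
Since $c_m\nu$ is real, $e^{-i\theta}(\wt\omega+\wt F)^m$ is real if and
only if $e^{-i\theta}\Omega|_C$ is real. This completes the proof of the
theorem of Leung, Yau and Zaslow, and of its converse.

\begin{theorem}\label{main}
The transform $\wt D$ satisfies $\wt F^{0,2}=0$ if and only if the section
$C$ is Lagrangian and $D$ is flat. The pair $(W,\wt D)$ is a B-cycle of
phase $\theta$ if and only if $(C,D)$ is an A-cycle of phase $\theta$.
\end{theorem}

\begin{remark}
The argument is pointwise, so it applies chart by chart over an integral
affine base. It also never uses that the forms $dx^j$ are closed. One may
replace them by real one-forms $e^j$ on $B$, with
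$\wt\omega=e^j\wedge d\ty_j$ and $\Omega=\bigwedge_j(e^j+i\,dy^j)$. Up to
conventions this is the local form of the non-K\"ahler pairs of \cite{lty},
for which the correspondence was proved in \cite{cgkm}.
\end{remark}

\subsection{The transform of a multi-section}

Let $C\subset M$ be a smooth multi-section, possibly branched over $B$. As
in \cite{lyz}, its transform lives on the manifold
$W_C=C\times_BW=C\times\wt T$, and is defined by \eqref{transform}. Formulas
\eqref{first} and \eqref{second} hold on all of $W_C$, and so does
\eqref{power} when $F=0$.

The complex structure of $W$ need not lift across the ramification locus, so
we express integrability as $\wt F\wedge\wt\Omega=0$. Off that locus this
means $\wt F^{0,2}=0$. By \eqref{first},
\[
\wt F\wedge\wt\Omega=(\omega|_C+F)\wedge\wt\Omega ,
\]
and the part of the right side containing every $d\ty_j$ is
$i^m(\omega|_C+F)\wedge\nu$. Thus integrability is again equivalent to
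$\omega|_C+F=0$. With \eqref{power}, this proves Theorem \ref{main} on
$W_C$, ramification points included.

\subsection{The transform of cycles fibered by subtori}

Next let $C$ be a family of parallel affine subtori of dimension $m-k$ over
a $k$-dimensional submanifold $S\subset B$. Such cycles are considered in
\cite[\S3.3]{lyz} for the flat six-torus. For the general correspondence see
\cite{bmp}, which treats integrability, and \cite{yamamoto}, which also
treats the phase.

Let $a$ run over $1,\dots,k$ and $\mu$ over $k+1,\dots,m$, and choose the
lattice basis so that the $y^\mu$ are coordinates on the subtori. Given
circle-valued functions $u^a,v_\mu$ on $S$ and a unitary connection $\nabla$
on $S$ with curvature $R$, the cycle and its transform are
\begin{align*}
C&=\{x\in S,\ y^a=u^a(x)\}, & D&=\nabla+iv_\mu dy^\mu,\\
\wt C&=\{x\in S,\ \ty_\mu=v_\mu(x)\}, & \wt D&=\nabla+iu^ad\ty_a .
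\end{align*}
In terms of the two-form $\sigma=R+d\tx_a\wedge du^a$ on $S$, the
regrouping now reads
\[
\omega|_C+F=\sigma+(d\tx_\mu+i\,dv_\mu)\wedge dy^\mu,
\qquad
\wt F=\sigma+du^a\wedge d\tz_a .
\]
So $\omega|_C+F=0$ if and only if $\sigma=0$ and every $d\tz_\mu$ vanishes
on $\wt C$. The latter condition says exactly that $\wt C$ is complex,
because its tangent spaces have real dimension $2k$ and contain the $k$
vectors $\partial/\partial\ty_a$. In that case the $\tz_a$ are holomorphic
coordinates on $\wt C$, and $\sigma=0$ is equivalent to $\wt F^{0,2}=0$ as
in Section 3.1.

Under these conditions $R=0$ and $dv_\mu=0$. Hence
$\wt\omega+\wt F=dz^a\wedge d\ty_a$ on $\wt C$, where $z^a=x^a+iu^a$. The
form $\alpha=dz^1\wedge\dots\wedge dz^k$ has top degree on $S$, so
\begin{align*}
(\wt\omega+\wt F)^k&=c_k\,\alpha\wedge d\ty_1\wedge\dots\wedge d\ty_k,\\
\Omega|_C&=i^{m-k}\alpha\wedge dy^{k+1}\wedge\dots\wedge dy^m .
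\end{align*}
Therefore \emph{$(C,D)$ is an A-cycle of phase $\theta$ if and only if
$(\wt C,\wt D)$ is a B-cycle of phase $\theta-(m-k)\pi/2$.}

\section{Comparison of Moduli Spaces}

Vafa's conjecture \cite{vafa} predicts that the transform also matches
certain structures on the spaces of cycles. We treat the three that are
studied in \cite[\S4]{lyz}. From now on $C$ is a Lagrangian
section.\footnote{There are no disk instantons to count. Indeed
$\pi_2(M,C)\cong\pi_2(T)=0$, so a holomorphic disk with boundary on $C$ has
zero area and is constant.}

The term added to $D$ in \eqref{transform} is scalar, so $\End\wt E$ with
its connection is the pullback of $\End E$. For an $\End E$-valued $q$-form
$\beta$ on $C$, let $\hat\beta$ be the $(0,q)$ part of its pullback. This is
again the substitution $d\tx_j\mapsto\frac12d\overline{\tz}_j$, and it is a
bijection onto the $\wt T$-invariant $(0,q)$-forms. (The maps $\Psi$ and
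$\Phi$ of \cite{lyz} send $\beta$ to $\hat\beta$ and $i^q\hat\beta$.)

Taking $(0,q)$ parts amounts to reducing modulo the ideal generated by the
closed forms $d\tz_j$. Consequently
\begin{equation}\label{dga}
\widehat{\beta\wedge\gamma}=\hat\beta\wedge\hat\gamma,
\qquad
\widehat{D\beta}=\dbar\hat\beta ,
\end{equation}
where $\dbar=\wt D^{0,1}$. If $\beta$ has degree $m$, then
$\wt\Omega\wedge\hat\beta=\wt\Omega\wedge\beta=i^m\nu\wedge\beta$, and so
\begin{equation}\label{integral}
\int_W\wt\Omega\wedge\Tr\hat\beta=\kappa\int_C\Tr\beta,
\qquad \kappa=\pm\, i^m(2\pi)^m .
\end{equation}
The sign depends only on the orientations. All integrals may be taken over
any part of the base on which they converge absolutely.

\subsection{The Chern-Simons functionals}

Let $m=3$, and let $D=d+A$ be a unitary connection, flat or not, on a
trivial bundle. The transform of $(C,d)$ defines a holomorphic structure
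$\dbar_0$, and $\wt D^{0,1}=\dbar_0+\hat A$. Apply \eqref{dga} for the
connection $d$, and then \eqref{integral}:
\[
\int_W\wt\Omega\wedge
\Tr\Bigl(\hat A\wedge\dbar_0\hat A+\frac23\hat A^3\Bigr)
=\kappa\int_C\Tr\Bigl(A\wedge dA+\frac23A^3\Bigr).
\]
Thus \emph{the holomorphic Chern-Simons functional of $\wt D$ is $\kappa$
times the Chern-Simons functional of $D$.} The same holds in every odd
dimension, since the Chern-Simons form is always the trace of a polynomial
in $A$ and $dA$.

\subsection{Tangent spaces and harmonic forms}

Suppose now that $\det(\phi_{jk})$ is constant and that $(C,D)$ is an
A-cycle of phase $\theta$. By \eqref{dga}, the transform identifies the de
Rham complex of $\End E$ with the invariant Dolbeault complex of
$\End\wt E$, and hence identifies their cohomology rings. It remains to
compare harmonic forms. As in \cite{lyz}, harmonic means closed and
co-closed.

An orthonormal basis of a Lagrangian plane is a unitary basis of the ambient
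tangent space. Therefore
\[
e^{-i\theta}\Omega|_C=\rho\vol_C,
\qquad\text{with $\rho=\pm\det(\phi_{jk})^{-1/2}$ constant.}
\]

We begin with degree one. Move $C$ along $v=b^j(x)\,\partial/\partial y^j$
and vary $D$ by $\delta D$. Put $\eta=\iota_v\omega|_C=-b^jd\tx_j$. Then
\[
\delta\wt D=\delta D+ib^jd\ty_j=(\eta+\delta D)+b^jd\tz_j ,
\]
whose $(0,1)$ part is $\hat\beta$ for $\beta=\eta+\delta D$. So
$\beta\mapsto\hat\beta$ is the derivative of the transform.

We recall McLean's computation \cite{mclean}. Write $v=X+JY$ with $X,Y$
tangent to $C$. Then $\eta=-g(Y,\cdot)$, and
\[
\im\bigl(e^{-i\theta}\iota_v\Omega\bigr)\big|_C
=\rho\,\iota_Y\vol_C=-\rho\,{*\eta}.
\]
Now take $\delta D=0$ and $d\eta=0$. The form $\delta\wt D$ is imaginary
with $(0,1)$ part $\hat\eta$, so it equals $2\hat\eta-\eta$. Thus
$\delta\wt F=2\partial\hat\eta$, and this form is imaginary. Differentiate
\eqref{power} along $v$, multiply by $e^{-i\theta}$ and take imaginary
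parts. By Cartan's formula we get
\[
2im\,\chi\wedge\partial\hat\eta=c_m\rho\,(d{*\eta})\wedge\nu,
\qquad
\chi=\re\bigl(e^{-i\theta}(\wt\omega+\wt F)^{m-1}\bigr).
\]
This holds for all closed real $\eta$. By complex linearity in a local
parallel frame, it holds for all closed $\End E$-valued one-forms. Hence
\emph{a one-form $\beta$ is harmonic if and only if $\dbar\hat\beta=0$ and
$\chi\wedge\partial\hat\beta=0$.} For real $\beta$ these are the equations
\begin{equation}\label{lyzharm}
\dbar\hat\beta=0,\qquad
\im\bigl(e^{-i\theta}(\wt\omega+\wt F)^{m-q}\wedge\partial\hat\beta\bigr)=0
\end{equation}
with $q=1$, which define deformed harmonic forms in \cite[\S4.2]{lyz}.

\begin{remark}
It is asserted in \cite{lyz} that \eqref{lyzharm} corresponds to harmonicity
in every degree $q$. This fails for $q=2$. Take $m=2$, $x=(s,t)$,
$\phi=(s^2+t^2)/2$ and $y=(s^2-t^2,\,-2st)$. Then $\omega|_C=0$ and
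\[
\Omega|_C=(1+4s^2+4t^2)\,ds\wedge dt=\vol_C ,
\]
so $C$ is special Lagrangian of phase zero. The form $\beta=\vol_C$ is
harmonic, and
$\hat\beta=\frac14(1+4s^2+4t^2)\,d\overline{\tz}_1\wedge d\overline{\tz}_2$.
But $\partial\hat\beta$ is a nonzero form of type $(1,2)$, so its imaginary
part is nonzero. Thus \eqref{lyzharm} fails for $\hat\beta$ and for each of
its nonzero constant multiples.
\end{remark}

To obtain a statement valid in all degrees, write $\wt F=if$ with
$f=dy^j\wedge d\ty_j$, a real $(1,1)$-form. Give $W$ the measure
$|(\wt\omega+if)^m|$ and the Hermitian metric
\[
h(X,Y)=\wt g(X,Y)+\wt g(\iota_Xf,\iota_Yf).
\]
Both are taken from Jacob and Yau \cite{jy}; compare also \cite{ky}. They
depend only on the B-cycle, and they are the usual K\"ahler data, up to a
constant in the measure, when $f=0$. Let $\dbar^*$ be the formal adjoint of
$\dbar$ for this metric and measure.

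For $X$ tangent to $B$ we have $\iota_Xf=dy^j(X)\,d\ty_j$, and
$\wt g(d\ty_j,d\ty_k)=\phi_{jk}$. So along $B$ the metric $h$ is the induced
metric of $C$. For $Y$ tangent to $\wt T$, the form $\iota_Yf$ involves only
the $d\tx_j$, so the two factors of $W$ are $h$-orthogonal. Since $h$ is
Hermitian, it follows that
$\langle\hat\beta,\hat\gamma\rangle_h=2^{-q}\langle\beta,\gamma\rangle_C$
for $q$-forms. By \eqref{power}, the measure is a constant multiple of
$|\vol_C\wedge\nu|$. Hence, for a $q$-form $\beta$ and a compactly supported
$(q-1)$-form $\gamma$, the $L^2$ products satisfy
\[
(\dbar^*\hat\beta,\hat\gamma)=(\hat\beta,\widehat{D\gamma})
=c\,2^{-q}(\beta,D\gamma)=\tfrac12\,(\widehat{D^*\beta},\hat\gamma),
\]
with $c>0$ independent of $q$. The form $\dbar^*\hat\beta$ is
$\wt T$-invariant, so these pairings determine it, and
$\dbar^*\hat\beta=\frac12\widehat{D^*\beta}$.

Therefore, \emph{in every degree and rank, $\beta\mapsto\hat\beta$ is an
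isomorphism from the harmonic $\End E$-valued $q$-forms on $C$ onto the
invariant $\End\wt E$-valued $(0,q)$-forms on $W$ annihilated by $\dbar$ and
$\dbar^*$.}

\subsection{The holomorphic $m$-forms}

The $m$-forms on the two moduli spaces \cite{vafa,lyz} are given on tangent
vectors by
\begin{align*}
{}_A\Omega(\beta_1,\dots,\beta_m)
&=\int_C\Tr(\beta_1\wedge\dots\wedge\beta_m),\\
{}_B\Omega(\xi_1,\dots,\xi_m)
&=\int_W\wt\Omega\wedge\Tr(\xi_1\wedge\dots\wedge\xi_m).
\end{align*}
Here the $\beta_j$ are $\End E$-valued one-forms and the $\xi_j$ are
$\End\wt E$-valued $(0,1)$-forms. In higher rank both expressions are
skew-symmetrized in their arguments. Formulas \eqref{dga} and
\eqref{integral} give
\[
{}_B\Omega(\hat\beta_1,\dots,\hat\beta_m)
=\kappa\;{}_A\Omega(\beta_1,\dots,\beta_m).
\]
So \emph{the transform identifies the two $m$-forms up to the constant
$\kappa$}, the same constant that relates the Chern-Simons functionals.

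\end{document}
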